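\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\DeclareMathOperator{\val}{val}

\title[Series-parallel tropical linear spaces]{Matching fields and series-parallel tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matching field, tropical linear space, Stiefel map, series-parallel matroid, universality}

\begin{document}

\begin{abstract}
We show that, up to duality and combinatorial type, all series-parallel tropical linear spaces come from coherent matching fields if the rank or the corank is at most three, and that this fails in every other case.
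In particular, we give a non-realisable series-parallel tropical linear space of rank four on eight elements.
This disproves Speyer's conjecture that series-parallel tropical linear spaces are constructible.

The failure is typical and arbitrarily complicated.
If rank and corank are at least four, then almost no series-parallel type contains a realisable space.
Moreover, realisability in rank four encodes every system of polynomial equations over the integers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{tropical linear space} of rank $d$ on $n$ elements is given by a height function which subdivides the hypersimplex $\Delta_{d,n}$ into matroid polytopes.
It is \emph{realisable} if the heights are the valuations of the maximal minors of a matrix over a valued field.
It is \emph{series-parallel} if all cells are series-parallel matroids.
These are the tropical linear spaces in general position: their subdivisions have $\binom{n-2}{d-1}$ maximal cells, which is the largest possible number~\cite{Speyer}.

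The basic examples come from matching fields.
A generic matrix $A\in\RR^{n\times d}$ selects a minimal matching for each $d$-subset of $[n]$, and these matchings form a \emph{coherent matching field}~\cite{SZ}.
Their weights form a series-parallel tropical linear space $\pi(A)$, the image of $A$ under the \emph{tropical Stiefel map}~\cite{FR}.
We ask how much of the series-parallel world is reached in this way.

\subsection{Motivation and Former Work}
Loho and Smith~\cite{LS} proposed linkage matching fields as a matroid-like structure for tropical geometry.
Their combinatorial Stiefel map sends the trees of a matching field to transversal matroids, and they asked how matching fields, triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ and matroid subdivisions are related.
Matching fields have also been used to construct toric degenerations~\cite{MS} and oriented matroids~\cite{CLY}, and the coherent ones are counted in~\cite{ACGG}.

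Speyer~\cite{Speyer} calls a tropical linear space \emph{constructible} if it is built from hyperplanes by duality and transverse intersection.
The space $\pi(A)$ of a generic matrix is an example.
He proved that constructible spaces are series-parallel, and he conjectured the converse.
Tropicalisation commutes with duality and transverse intersection, so the conjecture would make every series-parallel space realisable in every characteristic.

There were good reasons to expect this.
A series-parallel matroid is representable over every field and has no moduli.
In contrast, the standard non-realisable tropical linear spaces are made from non-representable matroids~\cite{SS,Speyer}.
Positive tropical linear spaces are always realisable~\cite{ALS,SW}, although the analogue for other sign patterns fails for $(d,n)=(4,8)$~\cite{AE}.
Finally, Fink and Olarte~\cite{FO} showed that the image of the Stiefel map can be recognised cell by cell.

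\subsection{Our Results}
Theorem~\ref{thm:range} determines where the expectation is correct.
All series-parallel tropical linear spaces of rank $d$ on $n$ elements are realisable if and only if
\[
\min(d,n-d)\le 3 \enspace .
\]
In this range they all have the combinatorial type of a coherent matching field, up to duality.
This half is a short deduction from~\cite{FO}.
The other half rests on the explicit counterexample to Speyer's conjecture in Proposition~\ref{prop:example}.

\smallskip

Our two main theorems describe what happens outside this range.
Theorem~\ref{thm:count} shows that the proportion of series-parallel types which contain a realisable space is at most $2^{-cn^2}$ for large $n$, uniformly for $4\le d\le n-4$.
In particular, coherent matching fields, together with their duals and minors, reach almost none of these types.

Theorem~\ref{thm:universal} is a universality theorem in the spirit of Mn\"ev~\cite{Mnev}.
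From any system of integer polynomial equations we compute finitely many series-parallel spaces of rank four, all with the same subdivision.
The system has a solution in an infinite field $\FF$ if and only if one of the spaces is realisable over $\FF((t))$.
Thus arbitrary arithmetic obstructions occur even though no cell has any.

\smallskip

The source of these phenomena is a family of concurrent lines in $3$-space.
Any two of the lines are coplanar, and these coplanarities can be broken with independent valuations without leaving the series-parallel spaces.
Relaxing unions of pairs goes back to the V\'amos matroid; see~\cite{HJJS,HLSV} for related uses of sparse paving matroids in the valuated setting.
The new points are that this can be done with all cells series-parallel, and that the valuations can then carry a plane drawing which no cell detects.

\subsection{Overview}
Section~\ref{sec:operations} gives two operations which preserve series-parallel valuated matroids.
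Section~\ref{sec:range} contains the counterexample and the sharp range.
We count types in Section~\ref{sec:count} and prove universality in Section~\ref{sec:universal}, which ends with some open questions.

\section{Series-parallel valuated matroids}\label{sec:operations}

Let $E$ be an $n$-set and let $\mu\colon\binom Ed\to\RR\cup\{\infty\}$ be not identically $\infty$.
We write $I+j$ for $I\cup\{j\}$, $I-j$ for $I\setminus\{j\}$ and $x(B)$ for $\sum_{j\in B}x_j$.
The \emph{support} of $\mu$ consists of the sets with finite value.
For $x\in\RR^E$, the \emph{cell} $M_x$ consists of the sets $B$ minimising $\mu(B)-x(B)$.
The function $\mu$ is a \emph{valuated matroid} if every cell is the set of bases of a matroid~\cite{Murota,Speyer}.

\begin{definition}
A valuated matroid is \emph{series-parallel} if every cell is the cycle matroid of a graph without a $K_4$-minor.
A \emph{tropical linear space} is a valuated matroid with finite values, and its \emph{type} is its set of cells.
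A \emph{realisation} of $\mu$ over a field $K$ with a real valuation is a family $(p_j)_{j\in E}$ in $K^d$ with $\val\det(p_j\mid j\in B)=\mu(B)$ for all $B$.
\end{definition}

Faces of a matroid polytope are direct sums of minors, so it is enough to test the maximal cells.
The \emph{dual} of $\mu$ is $B\mapsto\mu(E\setminus B)$.
A \emph{deletion} restricts $\mu$ to a subset of $E$ which contains a member of the support, and a \emph{contraction} is the dual operation.
All three operations preserve series-parallel valuated matroids, and they preserve realisability.

For a $(d-2)$-set $J$ and distinct $i,j,k,l\notin J$, a valuated matroid satisfies the \emph{three-term relation}: the minimum of
\[
\mu(Jij)+\mu(Jkl),\qquad \mu(Jik)+\mu(Jjl),\qquad \mu(Jil)+\mu(Jjk)
\]
is attained at least twice.
Two tropical linear spaces have the same type if and only if the same terms are minimal in each of these relations~\cite{OPS}.
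In a series-parallel tropical linear space exactly two terms are minimal, since otherwise a minor would have the cell $U_{2,4}$.

\subsection{Generic extensions}
Let $\mu$ be a valuated matroid whose support has no loops, let $\emptyset\ne S\subseteq E$ and let $w\in\RR^S$.
Extend $\mu$ to $E+z$ by
\[
\mu^+(I+z)=\min_{j\in S\setminus I}\bigl(w_j+\mu(I+j)\bigr)\enspace .
\]
This is a valuated matroid, as it is induced from $\mu$ through a bipartite graph~\cite[Section~5.2]{Murota}.
Its support is obtained by placing $z$ freely in the span of $S$.

We call the extension \emph{generic} if, for every $I$, the finite numbers in this minimum are pairwise distinct.
This excludes finitely many values for each difference $w_j-w_{j'}$.
Suppose that the extension is generic, that $(p_j)$ realises $\mu$ and that $\val\gamma_j=w_j$.
Then no leading terms cancel, so $p_z=\sum_{j\in S}\gamma_jp_j$ gives a realisation of $\mu^+$.

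\begin{lemma}\label{lem:extension}
A generic extension of a series-parallel valuated matroid is series-parallel.
\end{lemma}
\begin{proof}
Let $N$ be a maximal cell of $\mu^+$, taken at $(x,x_z)$.
It has the same loops and coloops as the support of $\mu^+$.
Hence $N\setminus z=M_x$, and this matroid has no loops.
We have
\[
\mu^+(I+z)-x(I)=\min_{j\in S\setminus I}\bigl(\mu(I+j)-x(I+j)+w_j+x_j\bigr)\enspace .
\]
Let $U$ be the set of $j\in S$ minimising $w_j+x_j$.
Then $I+z$ is a basis of $N$ if and only if $I+j$ is a basis of $M_x$ for some $j\in U$.

Suppose that two elements $j,j'\in U$ lie in the same connected component of $M_x$.
Then there is a set $I$ such that $I+j$ and $I+j'$ are both bases of $M_x$.
This gives $w_j+\mu(I+j)=w_{j'}+\mu(I+j')$, which contradicts genericity.

So the elements of $U$ lie in distinct components.
Take a cycle with edge set $U+z$.
Along each edge $j\in U$, glue on a graph representing the component of $j$, and add the other components disjointly.
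The resulting graph represents $N$, and gluing along edges creates no $K_4$-minor.
\end{proof}

Taking $S=E$ adds an element to a series-parallel tropical linear space and keeps all values finite.
Dually, one can add an element and raise the rank by one.
In both cases the old space is a minor of the new one.

\subsection{Relaxation}
The second operation introduces free parameters.

\begin{lemma}\label{lem:relax}
Let $\mu$ be series-parallel with $|\mu|\le C$ on its support.
Assume that no two sets outside the support share $d-1$ elements.
Replace each value $\infty$ by an arbitrary real number larger than $3C$.
The result $\mu'$ is a series-parallel tropical linear space, and its type does not depend on the chosen numbers.
\end{lemma}
\begin{proof}
Fix $x\in\RR^E$.
If all minimisers of $\mu'(B)-x(B)$ lie in the support of $\mu$, they form a cell of $\mu$.
So suppose that a set $H$ outside the support is a minimiser.

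For $i\in H$ and $j\notin H$, the neighbour $H-i+j$ lies in the support.
Comparing it with $H$ gives $x_i-x_j\ge\mu'(H)-C$.
Hence a set $B$ with $|B\setminus H|\ge2$ satisfies
\[
\mu'(B)-x(B)+x(H)\ \ge\ -C+2\bigl(\mu'(H)-C\bigr)\ >\ \mu'(H)\enspace ,
\]
and it is not a minimiser.

In a three-term relation of $\mu$ which involves $H$, the other two terms are finite and therefore equal.
It follows that $\mu(H-i+j)=\alpha_i+\beta_j$ for suitable numbers $\alpha_i,\beta_j$.
Thus the minimisers are either $H$ alone, or $H$ and the sets $H-i+j$ with $(i,j)$ in a product $P\times Q$.
Up to loops and coloops, the latter is the matroid of a path with edge set $P$ whose ends are joined by the parallel edges $Q$.
This proves that $\mu'$ is series-parallel.

A term of a three-term relation which involves a new value exceeds $2C$, and the other two terms are at most $2C$.
So the minimal terms do not depend on the new values.
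\end{proof}

\section{The reach of matching fields}\label{sec:range}

\subsection{Lines in space}
Let $K$ be a valued field with valuation ring $\cO$, and let $a_i,b_i\in K^4$ for $i\in[k]$, where $k\ge3$.
Write $a_i=(\bar a_i,\alpha_i)$ and $b_i=(\bar b_i,\beta_i)$ with $\bar a_i,\bar b_i\in K^3$, and put
\[
u_i=\beta_i\bar a_i-\alpha_i\bar b_i\in K^3,\qquad \Gamma_{ij}=\det(a_i,b_i,a_j,b_j)\enspace .
\]
The vector $u_i$ is the direction of the line through $a_i$ and $b_i$, and $\Gamma_{ij}$ vanishes if and only if two lines meet.

\begin{lemma}\label{lem:lines}
Assume that $u_1,u_2,u_3$ is the standard basis and that $u_i\in\cO^3$ for all $i$.
Then there are vectors $v_i\in K^3$ with
\[
u_i\cdot v_i=0,\qquad \Gamma_{ij}=u_i\cdot v_j+u_j\cdot v_i,\qquad
(v_i)_s-\Gamma_{is}\in\cO\Gamma_{12}+\cO\Gamma_{13}+\cO\Gamma_{23}
\]
for all $i,j\in[k]$ and $s\in[3]$.
\end{lemma}
\begin{proof}
Since $a_i\wedge b_i=\bar a_i\wedge\bar b_i+u_i\wedge e_4$, the cross products $v_i=\bar a_i\times\bar b_i$ satisfy the two equations.
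These are preserved if we replace every $v_i$ by $v_i+Tu_i$ for an alternating matrix $T$.
Choose $T$ such that $(v_s)_r=0$ for $r<s\le3$.
The equations then give $(v_s)_s=0$ and $(v_r)_s=\Gamma_{rs}$ for $r<s\le3$.
The last claim follows from $(v_i)_s=\Gamma_{is}-u_i\cdot v_s$.
\end{proof}

\subsection{The smallest counterexample}
Let $E$ be the union of four pairs $\{a_i,b_i\}$, and write $H_{ij}=\{a_i,b_i,a_j,b_j\}$.

\begin{proposition}\label{prop:example}
The function
\[
\mu(B)=\begin{cases}
0&\text{if $B$ contains no pair,}\\
1&\text{if $B$ contains exactly one pair,}\\
4&\text{if $B=H_{14}$,}\\
5&\text{if $B$ is any other $H_{ij}$}
\end{cases}
\]
on $\binom E4$ is a series-parallel tropical linear space which is not realisable over any valued field.
In particular, it is not constructible.
\end{proposition}
\begin{proof}
Start with a basis $a_1,\dots,a_4$ of $\CC((t))^4$.
Add $z=a_1+\dots+a_4$ and then the vectors $b_i=a_i+tz$ one by one.
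The first extension is generic, as each minimum has only one term.

When $b_i$ is added, we have to compare the values of $I+a_i$ and $I+z$, where $I$ consists of three elements of the other pairs.
If $I$ contains a pair, then $I+z$ is dependent.
Otherwise both values are $0$, while the weights are $0$ and $1$.
So these extensions are generic as well.

After deleting $z$, Lemma~\ref{lem:extension} gives a series-parallel valuated matroid.
It is $\infty$ on the six sets $H_{ij}$ and agrees with $\mu$ elsewhere.
By Lemma~\ref{lem:relax} with $C=1$, the function $\mu$ is series-parallel.

Now take any realisation of $\mu$, and use $a_1,\dots,a_4$ as the standard basis.
By Cramer's rule, the last coordinates of $b_1,b_2,b_3$ and the first three coordinates of $b_4$ have valuation $1$.
Divide each of $b_1,b_2,b_3$ by its last coordinate and $b_4$ by its first.
Then $u_1,u_2,u_3$ is the standard basis and the entries of $u_4$ are units.
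Moreover $\val\Gamma_{14}=2$, and the other five $\Gamma_{ij}$ have valuation $3$.

By Lemma~\ref{lem:lines}, the first entry of $v_4$ has valuation $2$ and the other two have valuation at least $3$.
This contradicts $u_4\cdot v_4=0$.
\end{proof}

\subsection{Small rank or corank}
For a matrix $A$ with $n$ rows and $d$ columns, $\pi(A)(\sigma)$ is the least weight of a perfect matching between the rows in $\sigma$ and the columns.
We use two known results.
\begin{itemize}
\item A valuated matroid with connected support equals $\pi(A)$ for a matrix over $\RR\cup\{\infty\}$ if and only if all its maximal cells are transversal~\cite{FO}.
\item The cycle matroid of a graph is transversal if and only if the graph contains no subdivision of $K_4$ or of a doubled $k$-cycle with $k\ge3$~\cite{Bondy,LV}.
\end{itemize}

\begin{theorem}\label{thm:range}
Let $1\le d\le n-1$.
\begin{enumerate}
\item If $n-d\le3$, then every series-parallel tropical linear space of rank $d$ on $n$ elements equals $\pi(A)$ for a real matrix $A$.
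It has the type of $\pi(A')$ for a generic matrix $A'$, and it is realisable in every characteristic.
If $d\le3$, the same holds for its dual.
\item If $d\ge4$ and $n-d\ge4$, then some series-parallel tropical linear space of rank $d$ on $n$ elements is not realisable over any valued field.
\end{enumerate}
\end{theorem}
\begin{proof}
A doubled $k$-cycle has corank $k+1\ge4$.
Hence a series-parallel matroid of corank at most $3$ is transversal.
For $n-d\le3$ this gives $\mu=\pi(A)$.
As $\mu$ is finite, we may replace the infinite entries of $A$ by large numbers.

Over any field with value group $\RR$ and infinite residue field, a matrix with valuations $A$ and general leading coefficients realises $\mu$.
Next, let $A'$ be a small generic perturbation of $A$.
In each three-term relation, the unique largest term of $\mu$ is still the unique largest term of $\pi(A')$.
So the two spaces have the same type.
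The case $d\le3$ follows by duality.

For (2), apply generic extensions and their duals to Proposition~\ref{prop:example}.
The result has that example as a minor.
\end{proof}

\begin{remark}
All series-parallel matroids are minors of transversal matroids, and all minors of spaces $\pi(A)$ are realisable.
So Proposition~\ref{prop:example} also shows that, unlike the Stiefel image itself, the class of its minors (the valuated gammoids) cannot be recognised cell by cell.
\end{remark}

\section{Counting series-parallel types}\label{sec:count}

We call a type \emph{realisable} if some tropical linear space of this type is realisable over some valued field.
The upper bound below adapts the zero-pattern argument of R\'onyai, Babai and Ganapathy~\cite{RBG} to valuations.
That argument also underlies Nelson's theorem that almost all matroids are non-representable~\cite{Nelson}.

\begin{proposition}\label{prop:upper}
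There are at most $2^{O(d^2n\log n)}$ realisable series-parallel types of rank $d$ on $n$ elements.
\end{proposition}
\begin{proof}
Let $N$ be the number of these types and $s\le n^{d+2}$ the number of three-term relations.
Then $N\le3^s$.
Each term of a relation corresponds to a product of two maximal minors of a $d\times n$ matrix $X$ of indeterminates.
For a type $P$, let $g_P\in\ZZ[X]$ be the product of the $2s$ terms which are minimal for $P$.

Let $X_P$ realise a space of type $P$.
Any other type $Q$ chooses a term which is not minimal for $P$ in at least one relation.
Hence $\val g_P(X_P)<\val g_Q(X_P)$.
It follows that no non-trivial combination of the $g_P$ with coefficients in $\{0,1,-1\}$ vanishes.
So the $2^N$ subset sums of the $g_P$ are distinct.

Each subset sum has degree at most $4sd$ in $dn$ variables, and its coefficients have absolute value at most $3^s(d!)^{4s}$.
Therefore
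\[
N\ \le\ (4sd+1)^{dn}\,\log_2\bigl(3^{s+1}(d!)^{4s}\bigr)\ =\ 2^{O(d^2n\log n)}\enspace .\qedhere
\]
\end{proof}

The free parameters of Lemma~\ref{lem:relax} do not change the type.
To obtain many types, we add elements which compare these parameters with a threshold.

\begin{proposition}\label{prop:lower}
Let $4\le d\le n/2$, $m=\lfloor d/2\rfloor$ and $k=\lfloor(n-2)/3\rfloor$.
There are at least $2^{\binom km}$ series-parallel types of rank $d$ on $n$ elements.
\end{proposition}
\begin{proof}
Note that $k\ge m$.
It suffices to find this many types of rank $2m$ on $3k+1$ elements.
Indeed, we can then reach $(d,n)$ by generic extensions and at most one dual extension, and this keeps distinct types distinct.

Start with the free matroid on $e_1,\dots,e_{2m}$.
By generic extensions, add $c,a_1,\dots,a_k$ in the span of all the $e_s$, and add $b_i$ in the span of $a_i,e_1,\dots,e_{m-1}$ for each $i\in[k]$.
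Delete the $e_s$ and call the result $\mu_0$.

For $S\in\binom{[k]}m$, the set $H_S=\bigcup_{i\in S}\{a_i,b_i\}$ is dependent.
Every other $2m$-set contains at most $m-1$ pairs.
These pairs contribute independent vectors in the span of $e_1,\dots,e_{m-1}$, and the remaining vectors can be chosen freely.
So such a set is a basis, and Lemma~\ref{lem:relax} applies to $\mu_0$.

Let $|\mu_0|\le C$ on the support, and put $D=3C+1$.
For a family $\cF\subseteq\binom{[k]}m$, assign to $H_S$ the value
\[
\delta_S=\begin{cases}D&\text{if }S\in\cF,\\ D+2C+2&\text{otherwise.}\end{cases}
\]
Then add elements $a_1',\dots,a_k'$ by generic extensions.
For $a_i'$, use the weight $0$ on $a_i$, a weight $w_i$ with $D+C<w_i<D+C+2$ on $c$, and very large weights on all other elements.
We obtain a series-parallel tropical linear space $\mu$.

We claim that its type determines $\cF$.
Given $S$, choose $i\in S$ and put $J=H_S-a_i-b_i$ and $\rho=\mu(J+a_i+c)$.
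By construction, $\mu(J+a_i'+c)=\rho$ and $\mu(J+a_i+a_i')=w_i+\rho$.
So two terms of the relation for $J$ and $a_i,b_i,a_i',c$ are
\[
\delta_S+\rho\qquad\text{and}\qquad\mu_0(J+b_i+c)+w_i+\rho\enspace .
\]
The first is strictly smaller than the second if $S\in\cF$, and strictly larger otherwise.
The larger one is the unique non-minimal term, which proves the claim.
\end{proof}

\begin{theorem}\label{thm:count}
There is a constant $c>0$ with the following property.
For all large $n$ and all $4\le d\le n-4$, the proportion of realisable types among the series-parallel types of rank $d$ on $n$ elements is at most $2^{-cn^2}$.
\end{theorem}
\begin{proof}
By duality we may assume $d\le n/2$, and we compare the two propositions.
For $m\le3$ we have $\binom km=\Omega(n^2)$ and $d^2n\log n=O(n\log n)$.
For $4\le m\le n/4$ and large $n$ we have $\binom km\ge\binom k4=\Omega(n^4)$ and $d^2n\log n=O(n^3\log n)$.
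\end{proof}

\begin{corollary}\label{cor:growth}
For fixed $d\ge4$, the logarithm of the number of series-parallel types lies between $\Omega(n^{\lfloor d/2\rfloor})$ and $O(n^{d-2}\log n)$.
In rank four it is $n^{2+o(1)}$.
\end{corollary}
\begin{proof}
The lower bound is Proposition~\ref{prop:lower}.
Each three-term relation occurs in one of the $\binom n{d-3}$ contractions of rank three.
By Theorem~\ref{thm:range} and Proposition~\ref{prop:upper}, each contraction has $2^{O(n\log n)}$ possible types.
\end{proof}

\section{Universality in rank four}\label{sec:universal}

\subsection{Drawings with prescribed slopes}
We first encode polynomials by plane drawings, using a version of von Staudt's classical constructions.
Fix $r\ge1$ and symbols $m_1,\dots,m_{r+1}$, and put $m_0=1$.
The \emph{directions} are
\[
e_1,\qquad e_2,\qquad e_1+m_ce_2\quad(0\le c\le r+1)\enspace .
\]
For a direction $g=(g',g'')$, let $\lambda_g(x,y)=g'y-g''x$.

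\begin{definition}
A \emph{slope configuration} consists of a finite set of points, a finite set of lines $\ell$ with directions $g_\ell$, a set of incidences between them, and one distinguished non-incident pair $(P_*,\ell_*)$.

Let $R$ be a commutative ring and $m\in R^{r+1}$.
A \emph{drawing} with slopes $m$ assigns $(x_P,y_P)\in R^2$ to each point and $\kappa_\ell\in R$ to each line, such that $\lambda_{g_\ell}(x_P,y_P)-\kappa_\ell$ equals $0$ for each incidence $(P,\ell)$ and equals $1$ for $(P_*,\ell_*)$.
\end{definition}

\begin{lemma}\label{lem:staudt}
For $F_1,\dots,F_s\in\ZZ[m_1,\dots,m_{r+1}]$ one can compute a slope configuration, using all directions, with the following property.
For every $R$ and $m\in R^{r+1}$, it has a drawing with slopes $m$ if and only if $F_1(m)=\dots=F_s(m)=0$.
\end{lemma}
\begin{proof}
Take a point $P_0$ and a line through it in each direction.
Let $\ell_*$ be the vertical one, and let $P_*$ be a point on the horizontal one.
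After a translation, $P_0=(0,0)$ and $P_*=(-1,0)$ in every drawing.

Say that a vertical line \emph{represents} a polynomial $F$ if its equation is $x=-F(m)$ in every drawing.
Then $\ell_*$ represents $0$, and a vertical line through $P_*$ represents $1$.
Suppose that $F$ and $G$ are represented.
\begin{itemize}
\item Intersect the line for $F$ with the line of slope $m_c$ through $P_0$, and draw the horizontal line through this point. It has the equation $y=-m_cF$.
\item Intersect the line for $G$ with the horizontal line through $P_0$, and draw the line of slope $1$ through this point.
\item The two new lines meet in $(-G-m_cF,-m_cF)$. The vertical line through this point represents $G+m_cF$.
\end{itemize}
No step needs a division, so each step extends a drawing uniquely over any ring.
As $m_0=1$, we can represent every polynomial with non-negative coefficients in this way.

Write each $F_\nu$ as a difference of two such polynomials, and add a point incident with both representing lines.
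This point can be drawn if and only if $F_\nu(m)=0$.
\end{proof}

\subsection{Hiding a drawing}
We replace each point and each line of a slope configuration by a line in $3$-space.
These lines are almost concurrent.
The tiny amounts by which they miss each other will form the drawing.

\begin{theorem}\label{thm:universal}
From $f_1,\dots,f_s\in\ZZ[X_1,\dots,X_r]$ one can compute finitely many integer-valued series-parallel tropical linear spaces of rank four, all of the same type, with the following properties.
\begin{enumerate}
\item If $f_1=\dots=f_s=0$ has a solution in an infinite field $\FF$, then one of the spaces is realisable over $\FF((t))$.
\item If one of the spaces is realisable over a valued field $K$, then the system has a solution in the residue field of $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
After replacing each variable by a difference of two variables, we may assume that the solution in (1) has non-zero coordinates.
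Choose $N$ such that all
\[
F_\nu=m_1^N\,f_\nu\bigl(m_2/m_1^2,\ \dots,\ m_{r+1}/m_1^{r+1}\bigr)
\]
are polynomials, and fix an integer $\tau>\max(N,r+1)$.
Take the slope configuration from Lemma~\ref{lem:staudt}.

Let $[k]$ consist of three reference indices $1,2,3$, together with the points and the lines of the configuration.
Put $g_s=e_s$ for $s\in[3]$ and $g_P=e_3$ for each point $P$.
Each line $\ell$ keeps its direction $g_\ell$.
We regard all $g_i$ as vectors in $4$-space.

\smallskip
\emph{Step 1: the spaces.}
Let $\FF$ be any field, and choose any $m_c\in\FF[t]$ with $\val m_c=c$ and $m_0=1$.
Start with the basis $e_1,\dots,e_4$ and add the vectors $e_1+m_ce_2$ one by one.
These extensions are generic.
Indeed, if $I+e_1$ and $I+e_2$ are both bases, then $I$ consists of $e_3$, $e_4$ and an earlier vector $e_1+m_{c'}e_2$.
The two numbers to be compared are then $c'$ and $c$.

Next, add the vectors
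\begin{equation}\label{eq:vectors}
a_i=g_i+\sum_{s\colon e_s\ne g_i}t^{\tau_{is}}e_s,\qquad b_i=e_4+t^{\sigma_i}a_i\qquad(i\in[k])\enspace ,
\end{equation}
where the integers $\tau_{is},\sigma_i\ge\tau$ are chosen successively so that all extensions are generic.
Delete everything except the $a_i$ and $b_i$.
By Lemma~\ref{lem:extension} we obtain a series-parallel valuated matroid $\mu_0\ge0$.
It depends neither on $\FF$ nor on the choice of the $m_c$, and it is realised by~\eqref{eq:vectors} for all these choices.

In the support of $\mu_0$, the $a_i$ are free and $b_i$ is free on the line through $a_i$ and $e_4$.
So the non-bases are exactly the sets $H_{ij}=\{a_i,b_i,a_j,b_j\}$.
Let $C$ be the largest finite value of $\mu_0$, and fix an integer $D>\max(3C,\tau)$.

Our spaces are obtained from $\mu_0$ by assigning integers $\delta_{ij}$ to the sets $H_{ij}$, subject to
\begin{equation}\label{eq:depths}
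\begin{gathered}
D\le\delta_{ij}\le D+\tau+C\ \text{ for all } i\ne j,\qquad \delta_{P_*\ell_*}=D,\\
\delta_{P\ell}\ge D+\tau\ \text{ for each incidence }(P,\ell)\enspace .
\end{gathered}
\end{equation}
By Lemma~\ref{lem:relax}, they are series-parallel and have the same type.

\smallskip
\emph{Step 2: from a solution to a realisation.}
Let $\xi$ be a solution in $\FF$ with non-zero coordinates.
Put $m_1=t$ and $m_{c+1}=\xi_ct^{c+1}$ for $c\in[r]$.
Then all $F_\nu(m)$ vanish, so there is a drawing over $\FF[t]$.

For a point $P$, put $q_P=(x_P,y_P,0,0)$.
For a line $\ell$, put $q_\ell=(x,y,0,0)$ with $x,y\in\FF[t]$ and $\lambda_{g_\ell}(x,y)=\kappa_\ell$.
Put $q_s=0$ for $s\in[3]$.
In~\eqref{eq:vectors}, replace $b_i$ by
\[
b_i'=b_i+t^Dq_i',\qquad\text{where } q_i'=q_i+t^\tau\varepsilon_i\text{ and }\varepsilon_i\in\FF^4\enspace .
\]
All minors change by multiples of $t^D$.
As $D>C$, the bases of $\mu_0$ keep their valuations.
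The remaining minors are
\[
\Gamma_{ij}=\det(a_i,b_i',a_j,b_j')=t^D\det\bigl(a_i,\ e_4+t^Dq_i',\ a_j,\ q_j'-q_i'\bigr)\enspace .
\]
They have valuation at least $D$.
For a point $P$ and a line $\ell$ we get
\[
t^{-D}\Gamma_{P\ell}\equiv\det(e_3,e_4,g_\ell,q_\ell-q_P)=\kappa_\ell-\lambda_{g_\ell}(x_P,y_P)\pmod{t^\tau}\enspace .
\]
This gives all conditions in~\eqref{eq:depths} except for the upper bound.

For $i<j$, the minor $\Gamma_{ij}$ is an affine function of $\varepsilon_j$ with linear part
\[
t^{D+\tau}\det(a_i,b_i',a_j,\varepsilon_j)\enspace .
\]
The set $\{a_i,b_i,a_j\}$ lies in a basis of $\mu_0$.
So some $3\times3$ minor of $(a_i,b_i',a_j)$ has valuation at most $C$.
Hence $\val\Gamma_{ij}\le D+\tau+C$ for all $\varepsilon_j$ outside an affine hyperplane of $\FF^4$.
As $\FF$ is infinite, we can choose $\varepsilon_1,\varepsilon_2,\dots$ successively outside all these hyperplanes.
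This proves (1).

\smallskip
\emph{Step 3: from a realisation to a solution.}
Let $\mu$ be one of our spaces, and let $(a_i,b_i)_{i\in[k]}$ now denote an arbitrary realisation of $\mu$ over $K$.
Let $\mathfrak a\subset\cO$ be the ideal of elements with valuation at least $\tau$.

The vectors in~\eqref{eq:vectors} are congruent to $g_i$ and $e_4$ modulo $t^\tau$.
So $\min(\mu(B),\tau)$ can be read off from these reductions for every $B$.
In particular, $\mu(a_1a_2a_3b_1)=0$, and we use $a_1,a_2,a_3,b_1$ as the standard basis.
Cramer's rule shows the following.
\begin{itemize}
\item All coordinates lie in $\cO$, and the last coordinate of each $b_i$ is a unit.
\item If $g_i=e_s$, then coordinate $s$ of $a_i$ is a unit and the others lie in $\mathfrak a$.
\item If $g_i=e_1+m_ce_2$, then the first two coordinates of $a_i$ have valuations $0$ and $c$, and the others lie in $\mathfrak a$.
\end{itemize}
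Moreover, if $g_i=g_j$ then $\det(a_i,a_j,a_3,b_1)\in\mathfrak a$.

Rescaling vectors by units does not change $\mu$.
After doing so, there are elements $\tilde m_c\in\cO$ with $\val\tilde m_c=c$ such that $a_i\equiv\tilde g_i$ modulo $\mathfrak a$, where $\tilde g_i$ is $g_i$ evaluated at $\tilde m$.
By rescaling the basis vector $a_2$ we may assume $\tilde m_0=1$.
We also scale the last coordinate of each $b_i$ to $1$.

Now $u_1,u_2,u_3$ is the standard basis, and $u_i\equiv\tilde g_i$ modulo $\mathfrak a$ for all $i$.
Take the vectors $v_i$ from Lemma~\ref{lem:lines}.
The element $\gamma=\Gamma_{P_*\ell_*}$ has the least valuation among all $\Gamma_{ij}$, so $v_i/\gamma\in\cO^3$ for all $i$.
Put
\[
x_P=-(v_P)_2/\gamma,\qquad y_P=(v_P)_1/\gamma,\qquad\kappa_\ell=-(v_\ell)_3/\gamma\enspace .
\]
Then
\[
\Gamma_{P\ell}/\gamma=(u_\ell\cdot v_P+u_P\cdot v_\ell)/\gamma\equiv\lambda_{\tilde g_\ell}(x_P,y_P)-\kappa_\ell\pmod{\mathfrak a}\enspace .
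\]
By~\eqref{eq:depths}, the left side lies in $\mathfrak a$ for each incidence, and it equals $1$ for $(P_*,\ell_*)$.
We have found a drawing over $\cO/\mathfrak a$ with slopes $\tilde m$.

Lemma~\ref{lem:staudt} gives $\val F_\nu(\tilde m)\ge\tau>N$.
So each $f_\nu$ has positive valuation at the units $\tilde m_{c+1}/\tilde m_1^{c+1}$, $c\in[r]$.
The residues of these units solve the system, which proves (2).
\end{proof}

\subsection{Consequences and questions}

\begin{corollary}
Each of the following occurs for a series-parallel tropical linear space of rank four.
\begin{enumerate}
\item For a given prime $p$, it is realisable, but only in residue characteristic $p$.
\item It is realisable over $\CC((t))$, but it is neither constructible nor a minor of a space $\pi(A)$.
\item For a given number field $\FF$, it is realisable over $\FF((t))$, and every residue field of characteristic zero of a realisation contains a copy of $\FF$.
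\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Theorem~\ref{thm:universal} to the equation $p=0$ over an infinite field of characteristic $p$.
For (2), use $2X=1$ over $\CC$.
The resulting space is not realisable in characteristic $2$, unlike constructible spaces and minors of spaces $\pi(A)$.
For (3), use the minimal polynomial of a primitive element.
\end{proof}

Theorem~\ref{thm:universal} also reduces Hilbert's tenth problem over $\mathbb Q$ to realisability over $\mathbb Q((t))$ of series-parallel spaces of rank four.
For matroids, the corresponding reduction is due to Sturmfels~\cite{Sturmfels}.
By dual generic extensions with integer weights, these conclusions hold in every fixed rank $d\ge4$.

Our proof produces a finite family of spaces rather than a single one, because the values $\delta_{ij}$ which are not used by the drawing depend on the solution.
Two further problems remain open here.

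\begin{question}
For fixed $d\ge5$, which exponent between $\lfloor d/2\rfloor$ and $d-2$ is correct in Corollary~\ref{cor:growth}?
\end{question}

Theorem~\ref{thm:count} rules out coherent matching fields as a source of all series-parallel types.
It says nothing about the more numerous polyhedral matching fields of~\cite{LS}, which come from arbitrary triangulations of a product of two simplices.

\begin{question}
Which series-parallel types are minors of the combinatorial Stiefel image of a polyhedral matching field?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACGG} X.~Allamigeon, Y.~Chen, S.~Gaubert and X.~Goaoc, \emph{The number of tropical order types and coherent matching fields}, arXiv:2610.40622.

\bibitem{AE} D.~Antolini and N.~Early, \emph{The chirotropical Grassmannian}, arXiv:2411.07293.

\bibitem{ALS} N.~Arkani-Hamed, T.~Lam and M.~Spradlin, \emph{Positive configuration space}, Comm. Math. Phys. \textbf{384} (2021).

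\bibitem{Bondy} J.~A.~Bondy, \emph{Transversal matroids, base-orderable matroids, and graphs}, Quart. J. Math. Oxford \textbf{23} (1972).

\bibitem{CLY} M.~Celaya, G.~Loho and C.~H.~Yuen, \emph{Oriented matroids from triangulations of products of simplices}, arXiv:2005.01787.

\bibitem{FO} A.~Fink and J.~A.~Olarte, \emph{Presentations of transversal valuated matroids}, J. Lond. Math. Soc. \textbf{105} (2022).

\bibitem{FR} A.~Fink and F.~Rinc\'on, \emph{Stiefel tropical linear spaces}, J. Combin. Theory Ser. A \textbf{135} (2015).

\bibitem{HJJS} S.~Herrmann, A.~Jensen, M.~Joswig and B.~Sturmfels, \emph{How to draw tropical planes}, Electron. J. Combin. \textbf{16} (2009).

\bibitem{HLSV} E.~Husi\'c, G.~Loho, B.~Smith and L.~A.~V\'egh, \emph{On complete classes of valuated matroids}, Proc. SODA 2022.

\bibitem{LV} M.~Las Vergnas, \emph{Sur les syst\`emes de repr\'esentants distincts d'une famille d'ensembles}, C. R. Acad. Sci. Paris \textbf{270} (1970).

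\bibitem{LS} G.~Loho and B.~Smith, \emph{Matching fields and lattice points of simplices}, arXiv:1804.01595.

\bibitem{Mnev} N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988.

\bibitem{MS} F.~Mohammadi and K.~Shaw, \emph{Toric degenerations of Grassmannians from matching fields}, arXiv:1809.01026.

\bibitem{Murota} K.~Murota, \emph{Matrices and matroids for systems analysis}, Springer, 2000.

\bibitem{Nelson} P.~Nelson, \emph{Almost all matroids are nonrepresentable}, Bull. Lond. Math. Soc. \textbf{50} (2018).

\bibitem{OPS} J.~A.~Olarte, M.~Panizzut and B.~Schr\"oter, \emph{On local Dressians of matroids}, Algebraic and geometric combinatorics on lattice polytopes, World Scientific, 2019.

\bibitem{RBG} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy, \emph{On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. \textbf{14} (2001).

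\bibitem{Speyer} D.~E.~Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. \textbf{22} (2008).

\bibitem{SS} D.~Speyer and B.~Sturmfels, \emph{The tropical Grassmannian}, Adv. Geom. \textbf{4} (2004).

\bibitem{SW} D.~Speyer and L.~K.~Williams, \emph{The positive Dressian equals the positive tropical Grassmannian}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem{Sturmfels} B.~Sturmfels, \emph{On the decidability of Diophantine problems in combinatorial geometry}, Bull. Amer. Math. Soc. \textbf{17} (1987).

\bibitem{SZ} B.~Sturmfels and A.~Zelevinsky, \emph{Maximal minors and their leading terms}, Adv. Math. \textbf{98} (1993).

\end{thebibliography}

\end{document}
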